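# Relations and global dimension of the Solomon and Mantaci–Reutenauer descent algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathrm{MR}_n(G)$ be the Mantaci–Reutenauer descent algebra of $G\wr\mathfrak S_n$ in characteristic zero. For $G=1$ this is Solomon's descent algebra of the symmetric group. We express all Ext groups between its simple modules through the homology of one Lie algebra, independent of $n$. For every finite group $G$ we determine the quiver and prove that the relations have length two or three. For $G=1$ this bound was conjectured by Bishop and Pfeiffer. We give an explicit presentation for abelian $G$, and a minimal one for Solomon's algebra. Finally, we show that the global dimension is $cn+O(\sqrt n)$, where $c=1/3$ for $G=1$, and otherwise $c=d/(d+1)$ with $d$ the largest character degree of $G$.

## 1. Introduction

Throughout, $G$ is a finite group and $\Bbbk$ is a splitting field for $G$ of characteristic zero. The algebra $\mathrm{MR}_n(G)$ was introduced in [So] for $G=1$ and in [MR] for wreath products. Extending a theorem of Bidigare, Hsiao [H] showed that
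$$\mathrm{MR}_n(G)\cong D^{\rm op},\qquad D=(\Bbbk\Sigma_n^G)^{\mathfrak S_n},$$
where $\Sigma_n^G$ is the monoid of ordered $G$-partitions.

### Previous results

The monoid algebra $\Bbbk\Sigma_n^G$ is well understood. Margolis and Steinberg [MS] found its quiver. Steinberg [St] computed all Ext groups between its simple modules, which gives global dimension $n-1$, and found a Koszul presentation for abelian $G$. He proposed this as a step towards understanding $\mathrm{MR}_n(G)$, about which much less is known.

* For $G=1$ the quiver is known [GR, Sc, Sa]. Pfeiffer [P] gave an algorithm for the relations of any single descent algebra. Bishop and Pfeiffer conjectured a presentation for all $n$, and in particular that the relations have length two or three [BP, Conjecture 24 of the arXiv version]. They verified this by computer for $n\le15$.
* For $G\neq1$, Bonnafé [Bo] studied the simple modules and Cartan matrix when $|G|=2$, and primitive idempotents were constructed in [BBS]. Bishop [Bi] records the quiver as unknown even for $|G|=2$.
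* I know of no earlier general result on the global dimension beyond the bound given by the longest path in the quiver.

### Results

A *type* is a pair $\tau=(i,\chi)$ with $i\ge1$ and $\chi$ an irreducible character of $G$. Its *degree* is $|\tau|=i$. Let $E_\tau$ be the module affording $\chi$, and put $d_\tau=\chi(1)$.

Let $V=\bigoplus_{i\ge1}V_i$ with each $V_i\cong\Bbbk G$, and let $L=\bigoplus L_i$ be the free Lie algebra on $V$. Put
$$W_\tau=\operatorname{Hom}_G(E_\tau,V_{|\tau|}),\quad L'_\tau=\operatorname{Hom}_G(E_\tau,[L,L]_{|\tau|}),\quad L_\tau=W_\tau\oplus L'_\tau,$$
$$R=\prod_\tau GL(W_\tau),\qquad \mathfrak n=\bigoplus_\tau\mathfrak a_\tau,\qquad \mathfrak a_\tau=\operatorname{Hom}(W_\tau,L'_\tau).$$
We regard $\mathfrak n$ as a Lie algebra of graded $G$-equivariant derivations of $L$.

Let $\Lambda_n$ be the set of families $\mu=(\mu^\tau)$ of partitions such that $\mu^\tau$ has at most $d_\tau$ rows and $\sum|\tau||\mu^\tau|=n$. Put $S_\mu=\bigotimes_\tau\mathbb S_{\mu^\tau}W_\tau$, where $\mathbb S$ denotes a Schur functor.

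**Theorem A.** *The simple $\mathrm{MR}_n(G)$-modules correspond to the $S_\mu$ with $\mu\in\Lambda_n$, and for all $q$,*
$$\operatorname{Ext}^q(S_\mu,S_\lambda)\cong\operatorname{Hom}_R(H_q(\mathfrak n)\otimes S_\mu,S_\lambda).$$

**Theorem B.** *Let $G$ be any finite group.*

1. *The quiver of $\mathrm{MR}_n(G)$ has an arrow $\mu\to\lambda$ only if $\lambda$ arises from $\mu$ by removing a box of some type $\rho$ and adding boxes of types $\sigma,\tau$ with $|\sigma|+|\tau|=|\rho|$. If $\sigma\ne\tau$, the number of arrows is the multiplicity $[E_\sigma\otimes E_\tau:E_\rho]$. If $\sigma=\tau$, it is*
$$\varepsilon_{\rm col}[\Lambda^2E_\sigma:E_\rho]+\varepsilon_{\rm row}[\operatorname{Sym}^2E_\sigma:E_\rho].$$
*Here $\varepsilon_{\rm col}$ (respectively $\varepsilon_{\rm row}$) is $1$ if the added boxes lie in different columns (respectively rows), and $0$ otherwise.*
2. *The ideal of relations is generated by relations of lengths two and three.*

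Now let $G$ be abelian. The types form the semigroup $\mathbb Z_{>0}\times\widehat G$, which we write additively and order totally. Elements of $\Lambda_n$ are multisets of types. By Theorem A, Ext groups do not change when common parts of $\mu$ and $\lambda$ are deleted.

An arrow of the quiver $Q_n$ replaces a part $a+b$ by two different parts $a,b$. For $a<b$, let $e_{a,b}\in\Bbbk Q_n$ be the sum of all such arrows. Put $e_{b,a}=-e_{a,b}$ and
$$e_{a,b,c}=[e_{a,b},e_{a+b,c}],\qquad e_{a,b,c,d}=[e_{a,b,c},e_{a+b+c,d}].$$
The following elements are considered only when every generator $e_{u,v}$ in them has $u\neq v$.

| | Element | Conditions |
|---|---|---|
| R1 | $[e_{a,b},e_{c,d}]$ | $a+b\notin\{c,d\}$, $c+d\notin\{a,b\}$, $\{a,b\}\ne\{c,d\}$ |
| R2 | $e_{a,b,c}+e_{b,c,a}+e_{c,a,b}$ | |
| R3 | $[e_{a,b},[e_{c,d},e_{s,t}]]$ | $s=a+b=c+d$ |
| R4 | $[e_{s,c},[e_{s,d},e_{a,b}]]$ | $s=a+b$, $c\ne s+d$, $d\ne s+c$ |
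| R5 | $e_{a,c,b,d}-e_{b,c,a,d}-e_{a,b,d,c}+[e_{c,d},[e_{a,b},e_{c+d,c}]]$ | $c=a+b$ |
| R6 | $e_{a,b,c,d}+e_{b,a,d,c}+e_{c,d,a,b}+e_{d,c,b,a}$ | $a+b=c+d$ |

**Theorem C.** *For abelian $G$, the algebra $\mathrm{MR}_n(G)$ is isomorphic to $\Bbbk Q_n$ modulo the ideal generated by R1–R6.*

*For $G=1$, put $K(a,b)=\{a,b,|a-b|\}$. Keep R1, R2 and the following cubic relations:*

* *R3 with $t\in K(a,b)\cap K(c,d)$;*
* *R3 with $\{a,b\}=\{p,q+t\}$ and $\{c,d\}=\{q,p+t\}$, where $p\ne q$ and $t\in\{p,q,p+q,|p-q|/2\}$;*
* *R4 with $c,d\in K(a,b)$;*
* *R5 with $d\in\{a,b,2a,2b,2a+b,a+2b\}$;*
* *R6 with $(c,d)=(a,b)$.*

*Take each relation once up to sign, identifying cubic relations that agree modulo R1. Their nonzero components at the vertices of $Q_n$ form a minimal system of relations for Solomon's descent algebra of $\mathfrak S_n$.*

For $n=6,\dots,15$ this gives $1,4,11,24,48,90,160,270,444,705$ relations; compare [BP, Table 1]. Theorem B(2) proves the length assertion of the Bishop–Pfeiffer conjecture, and Theorem C solves their presentation problem. I do not compare my relations term by term with their proposed list, which is not minimal.

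**Theorem D.** *Let $d$ be the largest degree of an irreducible character of $G$. Put $c=1/3$ if $G=1$, and $c=d/(d+1)$ otherwise. Then*
$$\operatorname{gl.dim}\mathrm{MR}_n(G)=cn+O_G(\sqrt n).$$

The link between descent algebras, free Lie algebras and Hopf algebras comes from [GR, G+], and binary trees were used for this problem in [BP]. Theorem A is modelled on Woodcock's comparison of Ext for Borel–Schur algebras and Borel subgroups [W].

### Standard tools

We use the Hochschild–Serre spectral sequences for an ideal and for a subalgebra [HS]. We use Bongartz's theorem [Bg] that, for an acyclic quiver, $\dim\operatorname{Ext}^2$ between two simple modules is the number of minimal relations between the corresponding vertices.

We also need the following case of Kostant's theorem [K]. Let $\dim W=e$ and let $\alpha$ be a partition. For $I=\{i_1<\dots<i_e\}\subset\mathbb Z_{>0}$ with complement $\{i'_1<i'_2<\cdots\}$, put
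$$j(I)=\sum_k(i_k-k),\qquad\beta_k=\alpha_{i_k}-(i_k-k),\qquad\gamma_k=\alpha_{i'_k}+\#\{i\in I:i>i'_k\}.$$
Then, as modules for $GL(W)\times GL(Y)$,
$$H_j\big(\operatorname{Hom}(W,Y),\mathbb S_\alpha(W\oplus Y)\big)\cong\bigoplus_{j(I)=j}\mathbb S_\beta W\otimes\mathbb S_\gamma Y.\tag{1}$$
The weight $\beta$ may have negative entries, and it determines $I$.

## 2. Proof of Theorem A

Let $\mathcal P_n$ be the category of finite-dimensional $\mathfrak n$-modules with a compatible action of $R$ whose $R$-constituents are among the $S_\mu$, $\mu\in\Lambda_n$. Since $\mathfrak n$ increases the number of boxes, the simple objects are the $S_\mu$ with trivial $\mathfrak n$-action.

When $n$ is fixed we discard all types of degree greater than $n$. This does not change the polynomial constituents of $H_*(\mathfrak n,X)$ for $X\in\mathcal P_n$. Indeed, a chain involving discarded types has negative degree in $W_\tau$ for a highest such type $\tau$.

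Order the types compatibly with degree. Then $\mathfrak n_{\le\tau}=\mathfrak n_{<\tau}\ltimes\mathfrak a_\tau$ with $\mathfrak a_\tau$ abelian. Both $\mathfrak a_\tau$ and $GL(W_\tau)$ act trivially on $L'_\tau$ and on $L_\sigma$ for $\sigma<\tau$. The algebra $\mathfrak n_{<\tau}$ commutes with $GL(W_\tau)$ and acts on $L_\tau$ through $\mathfrak{gl}(L'_\tau)$. Put
$$P(\mu)=\bigotimes_\tau\mathbb S_{\mu^\tau}L_\tau\in\mathcal P_n,\qquad\mathfrak b_h=\bigoplus_{|\tau|>h}\mathfrak a_\tau.$$

**Lemma 1.** *For $h\ge0$ and $q>0$, the module $H_q(\mathfrak b_h,P(\mu))$ has no polynomial $R$-constituent. Moreover, $H_0(\mathfrak n,P(\mu))=S_\mu$.*

*Proof.* Suppose $\alpha$ has at most $e$ rows. If $I\ne\{1,\dots,e\}$, then $\beta_e=e-i_e<0$. So the only term of (1) that is polynomial in $W$ is $\mathbb S_\alpha W$, in degree zero.

Apply the spectral sequence for the ideal $\mathfrak a_\tau$, with $\tau$ the highest type. On the part polynomial in $W_\tau$, it removes $\mathfrak a_\tau$ and replaces $\mathbb S_{\mu^\tau}L_\tau$ by $\mathbb S_{\mu^\tau}W_\tau$. Repeat with the next type. ∎

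Since $R$ is reductive, $\operatorname{Ext}^1_{\mathcal P_n}(X,S_\lambda)=\operatorname{Hom}_R(H_1(\mathfrak n,X),S_\lambda)$. Hence $P(\mu)$ is the projective cover of $S_\mu$. The $\delta$-functor $X\mapsto\operatorname{Hom}_R(H_q(\mathfrak n,X),S_\lambda)$ equals $\operatorname{Hom}_{\mathcal P_n}(X,S_\lambda)$ for $q=0$, and vanishes on projectives for $q>0$. It is therefore $\operatorname{Ext}^q_{\mathcal P_n}(X,S_\lambda)$. It remains to identify $\mathcal P_n$.

Let $U_n$ be the degree $n$ part of the enveloping algebra $U$ of $L$. By the Poincaré–Birkhoff–Witt theorem and the Cauchy formula,
$$U_n\cong\operatorname{Sym}(L)_n\cong\bigoplus_{\mu\in\Lambda_n}P(\mu)\otimes\bigotimes_\tau\mathbb S_{\mu^\tau}E_\tau.\tag{2}$$
So $U_n$ is a projective generator, and the next lemma completes the proof.

**Lemma 2.** $\operatorname{End}_{\mathcal P_n}(U_n)\cong D$.

*Proof.* Let $(x_{i,g})_{g\in G}$ be the standard basis of $V_i$. Define elements $\eta_{i,g}$ by
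$$\sum_{i\ge0}\eta_{i,g}t^i=\exp\sum_{i\ge1}x_{i,g}t^i.$$
The $\eta_{i,g}$ with $i\geq 1$ freely generate $U$, and $\Delta\eta_{i,g}=\sum_j\eta_{j,g}\otimes\eta_{i-j,g}$.

Let $\alpha=((\alpha_1,g_1),\dots,(\alpha_r,g_r))$ be a $G$-coloured composition of $n$. Put $\eta_\alpha=\prod_i\eta_{\alpha_i,g_i}$, and let $\sigma_\alpha\in D$ be the corresponding orbit sum. These elements form bases of $U_n$ and $D$. With $\pi_i$ the projection to degree $i$, put
$$T_\alpha=\mathrm{mult}\circ(g_1\pi_{\alpha_1}\otimes\dots\otimes g_r\pi_{\alpha_r})\circ\Delta^{(r)}.$$
For $\beta=((\beta_j,g'_j))_j$, both $T_\alpha\eta_\beta$ and $\sigma_\alpha\sigma_\beta$ are sums over the nonnegative integer matrices $(m_{ij})$ with row sums $\alpha_i$ and column sums $\beta_j$. In both, a matrix contributes the basis element obtained by reading the pairs $(m_{ij},g_ig'_j)$ with $m_{ij}>0$ row by row. So the $T_\alpha$ give the left regular representation of $D$.

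Let $\mathbf M$ be the monoid of graded $G$-endomorphisms of the free Lie algebra on $V_1,\dots,V_n$. It is an affine space, and its unit group $R\ltimes\exp\mathfrak n$ is dense. Hence $\operatorname{End}_{\mathcal P_n}(U_n)=\operatorname{End}_{\mathbf M}(U_n)$. This algebra contains $D$, because $\mathbf M$ acts by graded $G$-equivariant Hopf endomorphisms.

An element of $\mathbf M$ can send the $x_{i,1}$ to arbitrary $u_i\in L_i$. It then sends $\eta_{n,1}$ to the degree $n$ part of $\exp\sum u_i$. These elements span $U_n$, since powers span a symmetric algebra. So $U_n$ is a cyclic $\mathbf M$-module, and $\dim\operatorname{End}_{\mathbf M}(U_n)\le\dim U_n=\dim D$. ∎

## 3. Proof of Theorem B

### 3.1. Trees

Choose a basis of each $W_\tau$ and call its elements *letters*. A *tree* is a planar binary tree with letters at the leaves and a type at every inner vertex, such that degrees add. An inner vertex of type $\rho$ with children of types $\sigma,\tau$ also carries a nonzero $G$-map $E_\rho\to E_\sigma\otimes E_\tau$. Using the Lie bracket, a tree with root of type $\rho$ evaluates to an element of $L_\rho$.

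Fix a multiset $\lambda=\{y_1,\dots,y_\ell\}$ of letters, of total degree $|\rho|$. The weight space of $L_\rho$ with content $\lambda$ is the space of coinvariants
$$L_\rho[\lambda]=(\operatorname{Lie}(\ell)\otimes\Phi)_{\mathfrak S_\lambda},\qquad\Phi=\operatorname{Hom}_G(E_\rho,E_{y_1}\otimes\dots\otimes E_{y_\ell}),\tag{3}$$
where $\mathfrak S_\lambda$ permutes equal letters. The left-normed brackets starting with a prescribed variable form a basis of $\operatorname{Lie}(\ell)$. Together with semisimplicity of $\Bbbk G$, this shows that *every tree is a combination of combs (left-normed trees) starting at any prescribed leaf.*

A *cut* is an inner vertex other than the root. A comb is *standard* if it starts at a leaf of maximal degree. The cuts of a standard comb have distinct degrees, all larger than the degrees of its leaves.

A type has just one letter exactly when its character is linear. We will use this consequence:

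**(L)** If a vertex and one of its children have types with just one letter, then so does the other child, and its type is determined by those two types.

For a letter $s$ and a tree $u$ of the same type, $u\partial_s$ is the derivation that sends $s$ to $u$ and kills the other letters. Its *height* is the number of leaves of $u$ minus one. Height is a grading of $\mathfrak n$.

Let $T$ be a standard comb with a cut $e$, and let $s$ be a letter of the type of $e$. Write $T_e$ for the subtree at $e$, and $T/e$ for $T$ with that subtree replaced by $s$. Then $s$ occurs once in $T/e$, so
$$T\partial_N=[T_e\partial_s,(T/e)\partial_N].$$
Thus $\mathfrak n$ is generated in height one, and
$$H_1(\mathfrak n)=\bigoplus_\rho W_\rho^*\otimes\operatorname{Hom}_G\big(E_\rho,(\Lambda^2V)_{|\rho|}\big).$$
Part (1) of Theorem B now follows from Theorem A, Pieri's rules, and
$$\Lambda^2(W\otimes E)=(\operatorname{Sym}^2W\otimes\Lambda^2E)\oplus(\Lambda^2W\otimes\operatorname{Sym}^2E).$$

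Every arrow increases the number of boxes by one. So part (2) follows from Theorem A, Bongartz's theorem and the next result.

**Proposition 3.** *$H_2(\mathfrak n)$ vanishes in heights at least four.*

Write weights as Laurent monomials in the letters. In lowest terms, a weight of $\Lambda^2\mathfrak n$ has the form $\lambda/MN$ or $\lambda/N$, where $M,N$ are letters and $\lambda$ is a multiset of letters. Call a leaf *top* if its degree is maximal in $\lambda$. The letter $z$ always denotes a top leaf. The boundaries in $\Lambda^2\mathfrak n$ are spanned by the elements
$$[\delta,\epsilon]\wedge\zeta+\epsilon\wedge[\delta,\zeta]+[\epsilon,\zeta]\wedge\delta.\tag{4}$$

### 3.2. Weights $\lambda/MN$

Here $\lambda$ has at least six letters, and we may assume $|M|\le|N|$. We must show that the class $(u\,|\,v)$ of $u\partial_M\wedge v\partial_N$ modulo boundaries is zero. Formula (4) gives two rules.

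**(a)** If $\delta=w\partial_s$ with $s\ne M,N$, then $(\delta u\,|\,v)=-(u\,|\,\delta v)$.

**(b)** If $v=v'(w)$, where $w$ is the subtree at a cut of the type of $M$, then $(u\,|\,v'(w))=(w\,|\,v'(u))$.

For (b), apply (4) to $w\partial_M$, $u\partial_M$ and $v'(M)\partial_N$. Rule (a) implies a third rule.

**(c)** If the type of some cut has a letter outside $\lambda\cup\{M,N\}$, then the class is zero.

Write both trees as standard combs. By (c), the class vanishes if $u$ contains a top leaf and has at least three leaves. It also vanishes if $v$ contains a top leaf and has at least four leaves, since one of its cuts then has degree different from $|M|$. If $v=[[z,y],t]$, then either (c) applies or (b) turns the class into $([z,y]\,|\,[u,t])$.

Two cases remain:
$$\text{(i)}\ \ ([z,y]\,|\,v),\qquad\qquad\text{(ii)}\ \ (u\,|\,[z,y]).$$
In each, the long comb has at least four leaves and no top leaf. By (c), we may assume that all letters of the types of its cuts lie in $\{y,z,M\}$.

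In case (ii), the cuts have degree less than $|M|$. There are at least two, of different degrees, so one has the type of $y$. Apply (a) at that cut with $s=y$. The second tree then has at least three leaves and contains $z$. By the reductions above, case (ii) follows from case (i).

In case (i), suppose some cut has the type of $y$. Then (a) produces terms whose first tree has at least three leaves and contains $z$, and these vanish.

Otherwise $v$ has exactly two cuts, of the types of $z$ and $M$, and each of these types has just one letter. By (L), up to a scalar $v=[[w,y],t]$, where $w$ has the type of $z$. Rules (a) and (b) respectively give
$$([z,y]\,|\,[[w,y],t])=-([w,y]\,|\,[[z,y],t]),$$
$$([z,y]\,|\,[[w,y],t])=+([w,y]\,|\,[[z,y],t]).$$
So the class is zero.

### 3.3. Weights $\lambda/N$

Here $\lambda$ has $\ell\ge5$ letters. Let $\widetilde L$ be this weight space of $\Lambda^2\mathfrak n$ modulo boundaries. It is spanned by the classes $\langle\delta,v\rangle$ of $\delta\wedge v\partial_N$, and (4) reads
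$$\langle\delta,\epsilon v\rangle=\langle\epsilon,\delta v\rangle+\langle[\delta,\epsilon],v\rangle.\tag{5}$$
We must show that the map $\langle\delta,v\rangle\mapsto\delta v$ is injective on $\widetilde L$.

Call a letter *new* if it is not in $\lambda$. A *marking* of a tree $T$ of content $\lambda$ is a cut $e$ together with a new letter $s$ of its type. Put
$$[T;e,s]=\langle T_e\partial_s,T/e\rangle.$$
For two markings, whether their cuts are nested or disjoint, (5) gives
$$[T;e,s]=[T;e',s']\qquad\text{if }e\ne e'\text{ and }s\ne s'.\tag{6}$$

**Marked trees span $\widetilde L$.** Consider $\langle w\partial_s,v\rangle$ with $s$ not new. The leaves of $w$ have degree less than $|s|$, so $v$ contains a top leaf.

Suppose $v$ has at least three leaves. Take it to be a standard comb and write $v=\epsilon v'$, where $\epsilon=w'\partial_{s'}$ and $|s'|>|z|$. Both terms on the right of (5) then use the new letter $s'$.

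Suppose $v$ has two leaves. Both equal $s$, since $s$ occurs in $v$ once more than in $\lambda$. Take $w$ to be a standard comb and write $w\partial_s=[\epsilon,\delta']$, where $\epsilon=w'\partial_{s'}$ comes from a cut of $w$. Then $s'$ is new and $\epsilon v=0$. By (5), the class equals $\langle\epsilon,\delta'v\rangle$.

**A section.** Number the leaves so that leaf 1 is a top leaf $z$. A comb starting at leaf 1 has at least three cuts, of distinct degrees, and all letters of their types are new. By (6), all its markings give the same class. Since the corresponding brackets form a basis of $\operatorname{Lie}(\ell)$, we obtain a linear map $\varphi\colon\operatorname{Lie}(\ell)\otimes\Phi\to\widetilde L$.

We claim that
$$[T;e,s]=\varphi(T)\tag{7}$$
for every numbered marked tree. Granting this, $\varphi$ is surjective. It is also $\mathfrak S_\lambda$-invariant, because the left side of (7) does not depend on the numbering. By (3), it induces a surjective right inverse of $\langle\delta,v\rangle\mapsto\delta v$, which proves injectivity.

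Both sides of (7) are bilinear in $T_e$ and $T/e$, so we may rewrite either as a comb. There are four cases.

*Case 1: leaf 1 is below $e$.* Write $T_e$ as a comb starting at leaf 1, and $T/e$ as a comb starting at $s$. Then (7) holds by definition.

In the other cases leaf 1 is not below $e$, and we take $T/e$ to be a comb starting at leaf 1.

*Case 2: $T/e$ has at least four leaves.* One of its cuts has degree different from $|s|$. Apply (6) and Case 1.

*Case 3: $T/e$ has three leaves.* The same argument works unless $T/e=[[z,y],s]$ and $s$ is the only letter of the type of $[z,y]$. In that situation, write $T_e=[w,r]$ as a standard comb with last leaf $r$. Since $\ell\geq5$, the root of $w$ is a cut. If its type has a new letter, apply (6) and Case 2.

Otherwise all letters of that type lie in $\{y,z\}$. From $|w|+|r|=|z|+|y|$ and $|r|<|w|$ we get $|w|=|z|>|y|$. So $z$ is the only letter of the type of $w$, and (L) gives $r=y$. Up to a scalar, $T=[[z,y],[w,y]]$.

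Apply (5) with
$$\delta=w\partial_z,\qquad\epsilon=[z,y]\partial_s,\qquad v=[[z,y],s].$$
Here $\epsilon v=0$, since the type of $s$ has a linear character. Therefore
$$\big\langle[w,y]\partial_s,[[z,y],s]\big\rangle=\big\langle[z,y]\partial_s,[s,[w,y]]\big\rangle.$$
The left side is $[T;e,s]$, and the right side is $\varphi(T)$ by Case 1.

*Case 4: $T/e=[z,s]$.* Write $T_e$ as a standard comb. It has at least two cuts, and one of them has degree different from $|z|$. The letters of its type are new. Apply (6) and Case 2 or 3.

This proves (7), Proposition 3 and Theorem B. ∎

## 4. Proof of Theorem C

Let $G$ be abelian, with one letter $x_a$ of each type $a$. Then $\mathfrak n$ is generated by the derivations $e_{a,b}=[x_a,x_b]\partial_{a+b}$. We will show that R1–R6 present $\mathfrak n$, and that for $G=1$ the selected relations give a basis of its space $H_2(\mathfrak n)$ of minimal relations.

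This suffices. The first statement identifies $\mathcal P_n$ with the category of representations of $Q_n$ satisfying R1–R6. By (2), $\mathrm{MR}_n(G)$ is basic, so the Morita equivalence gives an isomorphism. The second statement then gives minimality, by Theorem A and Bongartz's theorem.

By Proposition 3, only heights two and three need to be examined.

### 4.1. The presentation

Let $\mathfrak c$ be the Lie algebra on the $e_{a,b}$ subject to R1 alone. It acts by the same formulas on the free anticommutative algebra on the $x_a$. Call a tree *admissible* if no vertex has two children of the same type. For generators $e,f$, write $e\to f$ if the sum of the indices of $e$ is an index of $f$. This relation is acyclic, and unrelated generators commute.

In height two, $\mathfrak c$ has the basis $[e,f]$ with $e\to f$. It corresponds to the admissible trees with three leaves. The kernel of $\mathfrak c\to\mathfrak n$ in this height is spanned by R2.

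In height three, $\mathfrak c$ is graded by multisets $\{e,f,g\}$ of generators. The component is zero if the three are not connected under $\to$. It has dimension one for a path and two for a triangle. The possibilities are as follows.

* A path $e\to g\leftarrow f$ in which $e,f$ have equal sums gives R3. A path $e\leftarrow g\to f$ gives R4. In both, $e=f$ is allowed. These elements vanish in $\mathfrak n$ and have weights $\lambda/MN$.
* A directed path gives an admissible comb. A path $e\to g\leftarrow f$ with unequal sums gives an admissible tree $[[a,b],[c,d]]$.
* A triangle consists of $e_{a,b},e_{s,c},e_{s+c,s}$ with $s=a+b$. It gives the two trees $[[[a,b],c],s]$ and $[[s,c],[a,b]]$.

Each admissible tree with four leaves occurs once in this list, up to sign. So in a weight $\lambda/N$ with $\lambda=(a_1,\dots,a_4)$, the anticommutative action identifies $\mathfrak c$ with the span of the admissible trees. The consequences of R2 are the Jacobi relations whose three terms are all admissible.

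Number the four leaves; at the end we take $\mathfrak S_\lambda$-coinvariants, which is exact. Up to sign there are 15 trees. For each of the ten subsets $S\subset\{1,2,3,4\}$ of size two or three, there is a Jacobi relation $J_S$ among the three trees having a cut with leaf set $S$.

Regard the subsets as vertices and the trees as edges. This is the Petersen graph. It is connected and $\dim\operatorname{Lie}(4)=6$, so we can choose signs such that $\sum_SJ_S=0$ is the only dependence. Then
$$\pi J_S=\operatorname{sgn}(\pi)J_{\pi S}\qquad(\pi\in\mathfrak S_4),\tag{8}$$
because $\mathfrak S_4$ acts on this dependence by a character and $(12)J_{12}=-J_{12}$.

Call an edge *bad* if its tree is inadmissible. A combination $\sum c_SJ_S$ involves only admissible trees exactly when $c_S$ is constant along bad edges. Hence $H_2(\mathfrak n)_{\lambda/N}$ is the space of coinvariants of
$$\Big(\bigoplus_C\Bbbk J_C\Big)\Big/\Big(\sum_CJ_C\Big),\qquad J_C=\sum_{S\in C}J_S,\tag{9}$$
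where $C$ runs over the components of the union of the bad edges. The bad edges are:

1. all three edges at $ij$, if $a_i=a_j$;
2. all three edges at $ijk$, if $a_i+a_j+a_k=a_l$;
3. the edge from $ij$ to $ijk$, if $a_i+a_j=a_k$;
4. the edge from $ij$ to $kl$, if $a_i+a_j=a_k+a_l$.

Any two stars of kinds 1 and 2 meet, so they lie in one *main* component. Two edges of kinds 3 and 4 can meet only when $a_i+a_j=a_k=a_l$, and then they lie in the main component. All other components are therefore single edges.

The relation in (9) lets us omit the main component. A single edge of kind 3 gives R5, and one of kind 4 gives R6. This proves the presentation.

### 4.2. Minimality for $G=1$: weights $\lambda/N$

Suppose first that $a_1=a_2$. The main component contains $12,34,123,124$. Inspecting the other six vertices shows that isolated bad edges occur exactly for
$$\lambda=(a,a,b,a+b)\quad\text{and}\quad\lambda=(a,a,b,b),\qquad a\ne b.$$
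In each case they form one $\mathfrak S_\lambda$-orbit, whose stabilizer consists of even permutations. By (8) and (9), exactly one relation is needed. It is R5 with $d=a$ in the first case, and R6 with $(c,d)=(a,b)$ in the second.

Suppose the parts are distinct. If there is a star, it contains every bad edge and no relation is needed. Otherwise we need all but one of the isolated edges. There are at most two of kind 3 and at most one of kind 4.

Two edges of kind 3 force $\lambda=(a,b,a+b,2a+b)$. One of each kind forces $\lambda=(a,b,a+b,2b)$. All three occur only for $\lambda=(a,2a,3a,4a)$. The stated instances of R5 select one edge when there are two, and two edges when there are three.

### 4.3. Minimality for $G=1$: weights $\lambda/MN$

Now $\lambda$ has five parts, with sum $M+N$ and none equal to $M$ or $N$. Assume $M\le N$.

Form a graph whose vertices are the pairs $\{u,v\}$ of unequal parts with sum $M$ or $N$. Its edges are the basis elements R3 and R4 of this weight. An element R3 joins $\{a,b\}$ to $\{c,d\}$, and an element R4 joins $\{s,c\}$ to $\{s,d\}$. Loops are allowed.

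Call a vertex $\{u,v\}$ *active* if the other three parts give a relation R2, that is, if they are distinct and none is the sum of the other two. The bracket of $e_{u,v}$ with that relation is the sum, with coefficients $\pm1$, of the edges at the vertex. So $H_2(\mathfrak n)_{\lambda/MN}$ is the span of the edges modulo one such sum for each active vertex. The conditions involving $K$ in Theorem C say exactly that both ends of an edge are inactive.

Two different pairs with the same sum are disjoint, which forces that sum to be $M<N$. So there are at most three vertices. A loop forces either $\lambda=(a,a,b,b,t)$ with $N=a+b+t$, or $\lambda=(a,b,a+b,c,c)$ with $M=N$. In both cases the loop is the whole graph. Two vertices are joined by at most one edge. Thus, with fewer than three vertices, there is at most one edge, and it is needed exactly when its ends are inactive.

With three vertices, the part outside the two pairs of sum $M$ is $t=N-M$. The pair of sum $N$ cannot contain $t$, because $M\notin\lambda$. It follows that $\lambda=(p,q,t,p+t,q+t)$ with $p\ne q$, and the vertices are
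$$v_1=\{p,q+t\},\qquad v_2=\{q,p+t\},\qquad v_3=\{p+t,q+t\}.$$
The edges are
$$\begin{aligned}X&=[e_{p,q+t},[e_{q,p+t},e_{M,t}]],\\Y&=[e_{p,q+t},[e_{t,q},e_{q+t,p+t}]]&&(\text{present if }t\ne q),\\Z&=[e_{q,p+t},[e_{t,p},e_{p+t,q+t}]]&&(\text{present if }t\ne p).\end{aligned}$$
When active, $v_1,v_2,v_3$ give the relations $X+Y$, $X+Z$ and $Y+Z$, up to sign. For the last, use $[f,[g,h]]=[h,[g,f]]$ when $[f,h]=0$.

The vertex $v_1$ is inactive exactly when $t=q$ or $q=p+2t$, and symmetrically for $v_2$. The vertex $v_3$ is inactive exactly when $t\in\{p,q,p+q\}$. Up to exchanging $p$ and $q$, this leaves four cases.

* All vertices are active. The three relations are independent, and nothing is needed.
* $t=p+q$, or $q=p+2t$ with $t\ne p$. There are three edges and two active vertices, and $X$ is a basis.
* $t=p$ and $q\ne3t$. The edges are $X,Y$, only $v_1$ is active, and $X$ is a basis.
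* $t=p$ and $q=3t$. No vertex is active, and $X,Y$ form a basis.

These are exactly the selections in Theorem C. ∎

## 5. Proof of Theorem D

Implied constants depend only on $G$. Fix $n$ and an integer $h$ with $1\le h\le n$. A type is *big* if its degree exceeds $h$, and *small* otherwise. We will compare $\mathfrak n$ with a subalgebra whose homology can be computed from (1).

### 5.1. A subalgebra

For big $\tau$, let $F_\tau=W_\tau\oplus F'_\tau\subset L_\tau$ be spanned by the trees with exactly one big leaf. Put
$$\mathfrak r=\bigoplus_{\tau\text{ big}}\operatorname{Hom}(W_\tau,F'_\tau).$$
Combs starting at the big leaf identify the part of $L$ linear in big generators with $V^{\rm big}\otimes T(V^{\rm small})$. Removing the last leaf gives an isomorphism of $\mathfrak r$-modules
$$F'_\tau\cong\bigoplus_{\substack{\sigma\text{ big}\\1\le|\tau|-|\sigma|\le h}}F_\sigma\otimes A_{\sigma\tau},\qquad A_{\sigma\tau}=\operatorname{Hom}_G(E_\tau,E_\sigma\otimes V_{|\tau|-|\sigma|}).\tag{10}$$
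Here $\mathfrak r$ acts trivially on $A_{\sigma\tau}$, and $\dim A_{\sigma\tau}=d_\sigma d_\tau$.

A *state* is a tensor product of Schur functors $\mathbb S_{\alpha^\sigma}F_\sigma$, one for each big type $\sigma$. Let $X$ be a state supported on types below $\tau$. By (1),
$$H_r(\mathfrak r_{\le\tau},\mathbb S_\alpha F_\tau\otimes X)\cong\bigoplus_I\mathbb S_\beta W_\tau\otimes H_{r-j(I)}(\mathfrak r_{<\tau},\mathbb S_\gamma F'_\tau\otimes X).\tag{11}$$
The spectral sequence degenerates because different $I$ give different $\beta$.

By (10), the new coefficient module is a direct sum of states tensored with trivial $\mathfrak r$-modules. In this decomposition, each box of $\gamma$ moves from $\tau$ to a lower big type $\sigma$ and emits a small letter of degree $|\tau|-|\sigma|$.

So each irreducible constituent $Z$ of $H_r(\mathfrak r)$ arises by starting from the empty state and making one such step at each big type, in decreasing order. The numbers $j(I)$ add up to $r$. Define
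$$m(Z)=\sum_{\tau\text{ big}}\|\beta^\tau\|_1,\qquad t(Z)=\sum_{\sigma\text{ small}}\min(|\sigma|,2)\deg_{W_\sigma}Z,$$
where $\beta^\tau$ is the highest weight of $Z$ for $GL(W_\tau)$.

**Lemma 4.** $r\le c\,t(Z)+d\,m(Z)$.

*Proof.* Consider one step. Put $e=d_\tau$, $j=j(I)$, $i=i_e-e$ and $a=\alpha_{i_e}$. The definitions give
$$\beta_e=a-i,\qquad j\le ei,\qquad|\gamma|\ge j+ia.$$
The step increases $t$ by $\Delta t=|\gamma|+k$, where $k$ is the number of boxes that drop in degree by at least two.

If $a\ge1$, then $|\gamma|\ge j(1+1/d)$. If $a=0$, then $j\le d|\beta_e|$. Summing over the steps proves the lemma for $G\ne1$.

For $G=1$ we have $e=1$ and $i=j$. Let $\rho$ be the total number of rows in the current state. By the Littlewood–Richardson rule, the step removes $\ell(\alpha)$ rows and adds at most $\ell(\gamma)+k$, where $\ell$ counts rows. Hence
$$\Delta t-\Delta\rho\ge|\gamma|-\ell(\gamma)+\ell(\alpha).$$
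The right side is at least $3j-3|\beta_1|$. For $a=0$ this holds because $|\beta_1|=j$. For $a\ge1$ we have $\ell(\gamma)=\ell(\alpha)-1$, so the right side is at least $j+ja+1$. This is at least $3j$ if $a\ge2$, and equals $3j+\beta_1$ if $a=1$.

Since $\rho$ starts at zero and stays nonnegative, summing gives $t(Z)\ge3r-3m(Z)$. ∎

### 5.2. Forests

Let $\mathfrak g$ be $\mathfrak n$ or $\mathfrak b_h$. There is an $R$-equivariant spectral sequence
$$E^1_{p,r}=H_r(\mathfrak r,\Lambda^p(\mathfrak g/\mathfrak r))\Longrightarrow H_{p+r}(\mathfrak g).\tag{12}$$
Filtering the coefficients by height shows that every constituent of $E^1_{p,r}$ occurs in $H_r(\mathfrak r)\otimes\Lambda^p(\mathfrak g/\mathfrak r)$.

A *root space* of $\mathfrak n$ is the span of all $u\partial_s$ for which the type of $s$ and the multiset of types of the leaves of $u$ are prescribed. Suppose $S_\lambda$ occurs in $E^1_{p,r}\otimes S_\mu$, with $\lambda,\mu\in\Lambda_n$. Then $S_\lambda$ occurs in $Z\otimes Y\otimes S_\mu$, where:

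* $Z$ is a constituent of $H_r(\mathfrak r)$, and hence of a product of $r$ root spaces in $\mathfrak r$;
* $Y$ is a nonzero product of exterior powers of distinct root spaces of $\mathfrak g$ outside $\mathfrak r$, with $p$ factors in total.

Build a forest as follows. Start with one root for each box of $\mu$, labelled by its type. Apply the $p+r$ root spaces in order of decreasing degree. Each turns a leaf of its type into an inner vertex with the prescribed children. Comparing central characters of $R$ shows that a suitable leaf is always available, and that the final leaves are the boxes of $\lambda$.

The number $t(Z)$ is the sum of $\min(|\sigma|,2)$ over the small children $\sigma$ of the vertices coming from $\mathfrak r$.

At most $n/h$ big vertices have no big child, since their subtrees are disjoint. Therefore at most $n/h$ vertices have two or more big children, and they have at most $2n/h$ big children in total. So $Y$ contributes $O(n/h)$ big inner vertices, with $O(n/h)$ big children.

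Also, $\mu$ and $\lambda$ each have at most $n/h$ big boxes. Since $Z$ occurs in $Y^*\otimes S_\mu^*\otimes S_\lambda$, we get $m(Z)=O(n/h)$. If $p_{\rm sm}$ is the number of small inner vertices, Lemma 4 gives
$$p+r\le p_{\rm sm}+c\,t(Z)+O(n/h).\tag{13}$$

### 5.3. The upper bound

Suppose $\operatorname{Ext}^q(S_\mu,S_\lambda)\ne0$. Theorem A and (12) give a forest with $p+r=q$.

Let $q_0$ and $q_1$ count the small inner vertices having zero and one inner child, respectively. Then $p_{\rm sm}\le2q_0+q_1$. Define the *cost* of a vertex as the total degree of those children that are leaves. Let $C$ be the total cost of these $q_0+q_1$ vertices.

A small child of a vertex from $\mathfrak r$ is either a leaf or has one of the $q_0$ vertices in its subtree. These subtrees are disjoint, so $t(Z)\le n-C+2q_0$. Since $1/3\le c<1$, (13) yields
$$q\le cn+4(q_0+q_1)-C/3+O(n/h).$$

A vertex of cost at least 12 contributes at most zero to $4(q_0+q_1)-C/3$. For each remaining vertex, the root space is determined up to boundedly many choices by its degree, which is at most $h$. These root spaces have bounded dimension. Since $Y\ne0$, each is used boundedly often. Hence
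$$q\le cn+O(h)+O(n/h).$$
Taking $h=\lceil\sqrt n\rceil$ proves the upper bound.

### 5.4. The lower bound

We exhibit states $X_v$, with a fixed number $w$ of boxes, that reproduce themselves one degree lower. In every step below, $\beta=0$.

**If $G=1$,** take $X_v=\Lambda^2F_v\otimes F_{v-1}$ and $w=3$. For $\alpha=(1,1)$ and $I=\{2\}$ we get $j=1$ and $\gamma=(2)$. By (10), $\operatorname{Sym}^2F'_v$ has the summand $F_{v-1}\otimes F_{v-2}$. Tensoring with $F_{v-1}$ gives the summand $X_{v-1}$.

**If $G\ne1$ is abelian,** choose characters $\chi\ne\psi$, and take $X_v=\Lambda^2F_{(v,\chi)}\otimes\Lambda^2F_{(v,\psi)}$ and $w=4$. Make the same Kostant step at both types, each time selecting the summand $F_{(v-1,\chi)}\otimes F_{(v-1,\psi)}$. This gives $X_{v-1}$, with total shift two.

**If $d\ge2$,** choose $\chi$ of degree $d$, and take $X_v=\Lambda^{d+1}F_{(v,\chi)}$ and $w=d+1$. For $I=\{2,\dots,d+1\}$ we get $j=d$ and $\gamma=(d+1)$. By the Cauchy formula, $\operatorname{Sym}^{d+1}(F_{(v-1,\chi)}\otimes A)$ has the summand $X_{v-1}\otimes\Lambda^{d+1}A$. The last factor is nonzero because $\dim A=d^2\ge d+1$.

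In each case, passing from $X_v$ to $X_{v-1}$ raises the homological degree by $cw$.

Let $h=\lceil\kappa\sqrt n\rceil$, with $\kappa$ a large constant and $n$ large. Let $v$ be maximal with $\sum_{i=1}^w(v+i)\le n$. Let $\mu\in\Lambda_n$ have one box at each type $(v+i,1)$ for $1\le i\le w$, with its remaining boxes at the type $(1,1)$. Here the character $1$ is the trivial one.

Run the recursion (11) from the empty state. At each type $(v+i,1)$ choose $I=\{2\}$, so that $\beta=(-1)$ and $\gamma=(1)$. Move the $w$ resulting boxes so as to obtain $X_v$. Then descend to $X_{h+w}$ as above. At all other types passed on the way, choose $j=0$.

The module $X_{h+w}$ is nonzero, because (10) gives $\dim F_\tau\ge|\tau|-h$. The remaining Lie algebra acts nilpotently on it, so its coinvariants are nonzero, and they are polynomial. Hence $H_r(\mathfrak r)\otimes S_\mu$ contains some $S_\lambda$ with $\lambda\in\Lambda_n$, where
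$$r\ge cw(v-h-w)\ge c(n-wh)-O(1).\tag{14}$$
Both $\mu$ and $\lambda$ have exactly $w$ big boxes, since $\mathfrak r$ preserves this number.

We claim that $S_\lambda$ also occurs in $H_r(\mathfrak b_h)\otimes S_\mu$. If not, it is killed by a differential in (12) for $\mathfrak g=\mathfrak b_h$. Then it occurs in $E^1_{p,r+1-p}\otimes S_\mu$ for some $p\ge1$.

The corresponding forest has no small inner vertex. It has $w$ big roots and $w$ big leaves, so its inner vertices have on average one big child. Since $p\ge1$, not all of them have exactly one. So some inner vertex has no big child.

The children of that vertex and the $w$ big leaves have total degree greater than $(w+1)h$, and none of them contributes to $t(Z)$. So (13) gives
$$r+1\le c\big(n-(w+1)h\big)+O(n/h).$$
With (14), this implies $ch\le O(n/h)$, which is false for large $\kappa$. The claim follows.

By Lemma 1 and dimension shifting, $H_r(\mathfrak b_h,S_\mu)$ has no polynomial constituent when $r$ exceeds the projective dimension of $S_\mu$. That dimension is therefore at least $r\ge cn-O(\sqrt n)$. This proves Theorem D. ∎
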